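# Robust $\mathbb H_2$ and $\mathbb H_\infty$ Performance with Passive or Single-Actuator Feedback: Global Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the synthesis of a feedback law that optimizes worst-case performance over a ball of causal, linear time-invariant perturbations, which enter the plant through an arbitrary linear fractional transformation. The plant has one actuator or one sensor, and the feedback may be constrained to be output-strictly passive. These problems are nonconvex in the Youla parameter, but we show that they can be solved globally. For the worst-case $\mathbb H_2$ objective with a scalar or vector perturbation, every local minimizer is global. Under the passivity constraint there is also an exact minimax formula, and a sequence of convex programs reaches the optimum with error $O(1/k)$. For the worst-case $\mathbb H_\infty$ objective with a full-block perturbation, i.e., two-block $\mu$-synthesis, we give exact convex parametrizations of the feasible controllers, with and without the passivity constraint. Examples show that no such parametrization exists in general for two ports or two uncertainty blocks.

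## I. Introduction

We consider a linear time-invariant (LTI) plant with a disturbance $w$, a performance output $z$, a control channel $u\mapsto y$, and a norm-bounded perturbation $\Delta$. We seek the controller for which the worst-case norm of $w\mapsto z$ is smallest. Of particular interest is the case in which $u\mapsto y$ is passive for every $\Delta$, and the controller must be output-strictly passive (OSP). This is the design problem for a vibration absorber or piezoelectric shunt on an uncertain structure.

For a known plant, Scruggs [1] showed that the OSP constraint is convex in the Youla parameter, and so solved the passivity-constrained $\mathbb H_2$ problem. Passivity makes the resulting loop robustly stable, but does not bound the loss of performance under perturbation. The extension to robust performance is identified in [1] as the most important remaining problem.

That problem is difficult even without passivity. Robust $\mathbb H_\infty$ performance is usually approached by alternating between the controller and a multiplier [2], [3], and recent methods remain local [4], [5]. Exact convex formulations are known under structural restrictions:

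- Rantzer and Megretski [6] treat rank-one problems, in which the closed-loop characteristic function is affine in all perturbations jointly.
- Karimi, Nicoletti and Zhu [7] treat single-loop systems with uncertain coprime factors.
- Scherer [8] treats plants with no uncertainty in the control channel.

For a general linear fractional plant, the characteristic function contains products of $\Delta$ with the performance block, and these results do not apply. Uniqueness theorems for nonconvex $\mathbb H_\infty$ problems are available under geometric hypotheses [9], [10], and a few instances of $\mu$-synthesis have been solved analytically [11].

For the worst-case $\mathbb H_2$ norm, design has relied on upper bounds. These enlarge the uncertainty to time-varying [12] or noncausal [13] perturbations, and can be conservative [14].

Our approach is to use the Youla parameter of a suitably chosen plant other than the nominal one. For $\mathbb H_2$ it is the center of a worst-case random perturbation. For $\mathbb H_\infty$ it is a noncausal model, obtained from an eigenvector at each frequency.

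### A. Contributions

For plants with one actuator or one sensor, we prove the following.

1. If $\Delta$ is a row or a column, the exact worst-case $\mathbb H_2$ objective has no spurious local minimizers, with or without the OSP constraint (Theorem 1).
2. With the OSP constraint, its optimal value is the supremum of a family of convex lower bounds. A convex iteration converges to this value from any initial controller (Theorems 1 and 2).
3. If $\Delta$ is a full block of any size, robust $\mathbb H_\infty$ synthesis is equivalent to a frequency-domain linear matrix inequality (LMI), jointly in the controller and the dynamic multipliers (Theorem 3).
4. The OSP-constrained robust $\mathbb H_\infty$ problem is also exactly convex (Theorem 4).

To our knowledge these results are new. They resolve the question of [1] for a single port and the stated uncertainty classes.

Several ingredients are borrowed. Absorbing a phase into the controller's coprime factors is the device of [6], and slack variables in LMIs are standard [15]. Lemma 3 is a version of Poletsky's disc construction [16]. The proximal argument for Theorem 2 is familiar in optimization under hidden convexity [17].

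### B. Paper organization

Section II states the problems. Sections III and IV solve the $\mathbb H_2$ and $\mathbb H_\infty$ cases. Section V gives examples, Section VI some extensions, and Section VII conclusions. Proofs are in the Appendix.

### C. Notation

We use the variable $\zeta=(1-s)/(1+s)$, which preserves stability, gain and passivity. For rational plants that are strictly proper in $w$, it also preserves the $\mathbb H_2$ norm up to a constant, once the $w$-columns are divided by $1+\zeta$; see [1].

The set $\mathbb A$ consists of the complex matrix functions that are analytic in the open unit disc and continuous on its closure. A *unit* is a scalar member of $\mathbb A$ without zeros in the closed disc. Inequalities between functions are imposed at $\zeta=e^{j\Omega}$ for all $\Omega$, and $\langle\cdot\rangle$ is the average over $\Omega$.

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|F\|_2^2=\langle|F|^2\rangle$. The peak of the largest singular value is $\|F\|_\infty$. For Hermitian $\Pi$, we put $\Pi[\xi]=\xi^H\Pi\xi$. A signal $x$ has dimension $n_x\geq1$.

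## II. Problem Statement

### A. Plant model

**Assumption 1.** The plant maps $(v,w,u)$ to $(r,z,y)$. Each transfer function $P_{ik}$, from input $i$ to output $k$, is in $\mathbb A$, and $\|P_{vr}\|_\infty<1$. The perturbation is $v=\Delta r$, with
$$\Delta\in\mathbb D=\{\Delta\in\mathbb A:\|\Delta\|_\infty\leq1\}.$$

The perturbed control channel is
$$P^\Delta_{uy}=P_{uy}+P_{vy}\Delta(I-P_{vr}\Delta)^{-1}P_{ur}.$$
The next assumption is made only when the feedback is constrained to be passive.

**Assumption 2.** We have $n_u=n_y$, and $P^\Delta_{uy}+(P^\Delta_{uy})^H\succeq0$ for all $\Delta\in\mathbb D$.

### B. Feedback domain

A nominally stabilizing law $u=-Ky$ is described by its Youla parameter $Q=K(I+P_{uy}K)^{-1}\in\mathbb A$, through
$$u=-Q(y-P_{uy}u).\tag{1}$$
With $M_{ik}=P_{ik}-P_{uk}QP_{iy}$, the closed-loop mapping $w\mapsto z$ is
$$T=M_{wz}+M_{vz}\Delta(I-M_{vr}\Delta)^{-1}M_{wr}.\tag{2}$$

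The robustly stabilizing controllers form the set
$$\mathbb S=\{Q\in\mathbb A:\|M_{vr}\|_\infty<1\}.$$
For $\epsilon>0$, the OSP constraint is $K+K^H\succeq\epsilon K^HK$. By [1], it corresponds to the convex set $\mathbb K_\epsilon$ of all $Q\in\mathbb A$ with
$$Q+Q^H\succeq Q^H(P_{uy}+P_{uy}^H+\epsilon I)Q.\tag{3}$$
The parameter $(\epsilon I+P_{uy})^{-1}$ satisfies (3) strictly. Hence polynomials satisfying (3) strictly are dense in $\mathbb K_\epsilon$.

Until Section V we take $n_u=1$. The case $n_y=1$ follows by transposition. Then
$$\det(I-M_{vr}\Delta)=\det(I-P_{vr}\Delta)\,[1+Q(P^\Delta_{uy}-P_{uy})].\tag{4}$$
For a single port, (3) says that $Q=0$ or $\operatorname{Re}(1/Q-P_{uy})\geq\epsilon/2$. Under Assumption 2, (4) therefore cannot vanish. The pairs consisting of a frequency and a value of $Q$ satisfying (3) form a compact set, so there is a $\rho<1$ with
$$\|Q\|_\infty\leq2/\epsilon,\qquad\|M_{vr}\|_\infty\leq\rho\qquad\text{for all }Q\in\mathbb K_\epsilon.\tag{5}$$

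### C. Problem statement

Let $\mathbb F$ be either $\mathbb S$ or $\mathbb K_\epsilon$. The problems to be solved are
$$\text{OP1}:\begin{cases}\text{Minimize:}&J(Q)=\sup_{\Delta\in\mathbb D}\|T\|_2^2\\ \text{Domain:}&Q\in\mathbb F\end{cases}$$
$$\text{OP2}:\begin{cases}\text{Minimize:}&J_\infty(Q)=\sup_{\Delta\in\mathbb D}\|T\|_\infty\\ \text{Domain:}&Q\in\mathbb F.\end{cases}$$
Neither is convex in $Q$ (Example 1). We denote the optimal value of OP1 by $J^\star$.

## III. Optimal $\mathbb H_2$ Solution

In this section $\Delta$ is a row or a column, i.e., $n_v=1$ or $n_r=1$. This includes additive, multiplicative and coprime-factor uncertainty of a single port. The dimensions of $w$ and $z$ are arbitrary.

### A. Convex lower bounds

**Definition 1.** A *centered model* $\nu$ consists of a center $\Delta_0\in\mathbb A$ with $\|\Delta_0\|_\infty<1$, and probability measures $\nu_\Omega$ on the closed unit ball, measurable in $\Omega$. Each $\nu_\Omega$ is a finite mixture of measures of two kinds:

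- the point mass at $\Delta_0(e^{j\Omega})$;
- the harmonic measure, seen from $\Delta_0(e^{j\Omega})$, of the disc in which a complex line through that point meets the ball.

Its objective is $G_\nu(Q)=\langle\mathbb E_{\nu_\Omega}|T|^2\rangle$.

**Proposition 1.** Every centered model satisfies $G_\nu\leq J$ on $\mathbb S$. Both $G_\nu$ and $\mathbb F$ are convex in the recentered Youla parameter
$$Q^0=K(I+P^{\Delta_0}_{uy}K)^{-1}.$$

**Remark 1.** For scalar $\Delta$ there is only one line, and its harmonic measure is the Poisson kernel. After a Möbius transformation taking $\Delta_0$ to $0$, the corresponding objective is
$$G_\nu=\left\langle|M_{wz}|^2+\frac{|M_{vz}|^2|M_{wr}|^2}{1-|M_{vr}|^2}\right\rangle.$$
An objective of similar form was proposed for structural control in [18].

### B. Global optimality

**Theorem 1.**

(a) For all $Q,Q'\in\mathbb F$ there are $C,\tau_0>0$ such that, for each $\tau\in(0,\tau_0]$, some $Q_\tau\in\mathbb F$ satisfies $\|Q_\tau-Q\|_\infty\leq C\tau$ and
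$$J(Q_\tau)\leq(1-\tau)J(Q)+\tau J(Q')+C\tau^2.\tag{6}$$
In particular, every local minimizer of OP1 in the norm $\|\cdot\|_\infty$ is global.

(b) If $\mathbb F=\mathbb K_\epsilon$, then $C$ and $\tau_0$ depend only on the plant and $\epsilon$, and
$$\inf_{Q\in\mathbb K_\epsilon}\ \sup_{\Delta\in\mathbb D}\|T\|_2^2=\sup_\nu\ \inf_{Q\in\mathbb K_\epsilon}G_\nu(Q).\tag{7}$$

By (7), every level below $J^\star$ can be certified as unattainable by a single convex problem.

### C. A convergent convex iteration

Let $\mathbb F=\mathbb K_\epsilon$. By (5), the second derivatives of $|T|^2$ in $Q$ are bounded uniformly in $\Omega$ and $\Delta$. Choose $\beta>0$ so that $|T|^2+\beta|Q|^2$ is always convex on the disc (3). Then the following problem is convex:
$$\text{OP3}:\begin{cases}\text{Given:}&Q_k\in\mathbb K_\epsilon\\ \text{Minimize:}&J(Q)+\beta\|Q-Q_k\|_2^2\\ \text{Domain:}&Q\in\mathbb K_\epsilon.\end{cases}$$

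**Theorem 2.** Let $Q_1\in\mathbb K_\epsilon$ be arbitrary, and let $Q_{k+1}$ attain the optimal value of OP3 to within $k^{-2}$. Then
$$J(Q_k)-J^\star\leq C/k,$$
where $C$ depends only on the plant, $\epsilon$ and $\beta$.

Since polynomials are dense in $\mathbb K_\epsilon$, each iterate may be taken to have finitely many nonzero Markov parameters.

## IV. Optimal $\mathbb H_\infty$ Solution

In this section $\Delta$ is a full block of any size.

### A. A pencil of quadratic forms

At each frequency, $r$, $z$ and $y$ are linear functions of $\xi=(v,w,u)\in\mathbb C^{n+1}$, where $n=n_v+n_w$. Given a level $\gamma>0$ and a margin $\eta\geq0$, define
$$\Pi_1[\xi]=|r|^2-|v|^2+\eta|\xi|^2,\qquad\Pi_2[\xi]=|z|^2-\gamma^2|w|^2+\eta|\xi|^2,$$
$$\Sigma=\{\xi\neq0:\Pi_1[\xi]\geq0,\ \Pi_2[\xi]\geq0\}.$$

**Definition 2.** A parameter $Q\in\mathbb A$ *achieves $\gamma$ with margin $\eta$* if the hyperplane (1) misses $\Sigma$ at every frequency.

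We have $|v|\leq|r|$ exactly when $v=\Delta r$ for a constant contraction $\Delta$. For $\eta=0$, Definition 2 therefore says that $Q\in\mathbb S$ and $J_\infty(Q)<\gamma$. By compactness, this holds if and only if $Q$ achieves $\gamma$ with some positive margin.

We thus fix $\eta>0$. The following assumption is necessary for feasibility.

**Assumption 3.** At each frequency, (1) misses $\Sigma$ for some value of $Q$.

Let $e_u$ be the vector with $v=0$, $w=0$ and $u=1$.

**Lemma 1.** At each frequency, $\Pi_2-\kappa\Pi_1$ is singular for exactly one $\kappa>0$. Its kernel is spanned by one vector $\xi_0$, and $\Pi_1[\xi_0]$ and $\Pi_2[\xi_0]$ are positive. The number $\kappa$, the line $\mathbb C\xi_0$, and the row
$$\ell=\frac{\xi_0^H\Pi_1}{\xi_0^H\Pi_1e_u}$$
are well defined and continuous in the data. If $\lambda_1,\lambda_2\geq0$ and $\lambda_1\Pi_1+\lambda_2\Pi_2$ is negative definite on some hyperplane, then it is negative definite on $\ker\ell$.

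The last assertion is the source of convexity: one row $\ell$, computed from the plant, serves all multipliers.

### B. Unconstrained feedback

Represent the controller as $Xu+Yy=0$, with $X$ scalar and $Y$ a row. Put
$$c=Xe_u^H+Y\begin{bmatrix}P_{vy}&P_{wy}&P_{uy}\end{bmatrix}.$$
The following problem is linear in all its variables:
$$\text{OP4}:\begin{cases}\text{Find:}&X,Y\in\mathbb A,\ \text{continuous }\lambda_1,\lambda_2\geq0\\ \text{Constraint:}&\lambda_1\Pi_1+\lambda_2\Pi_2-\ell^Hc-c^H\ell\prec0.\end{cases}$$

**Theorem 3.** The formula $Q=Y/(X+YP_{uy})$ maps the solutions of OP4 onto the set of all controllers that achieve $\gamma$ with margin $\eta$.

**Remark 2.** OP4 remains sufficient when $\ell$ is replaced by any continuous row with $\ell e_u=1$. For a rational plant, take $X$ and $Y$ to be polynomials, and take the $\lambda_i$ and an approximation of $\ell$ to be trigonometric polynomials. The KYP lemma then gives a finite semidefinite program. By uniform approximation, it is feasible for large degrees whenever OP4 is.

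### C. Passivity-constrained feedback

Now let Assumption 2 hold, so that $n_y=1$. The OSP constraint is not convex in $(X,Y)$, so it cannot simply be appended to OP4. We need one model that convexifies both constraints.

**Lemma 2.** There is an $\eta_0>0$, depending only on the plant and $\epsilon$, with the following property. If $\eta\leq\eta_0$, there is a continuous function $P_c$ on the unit circle, with $\operatorname{Re}P_c>-\epsilon/4$, such that at each frequency the set
$$\{R\in\mathbb C:\text{the hyperplane }u=-R(y-P_cu)\text{ misses }\Sigma\}\tag{8}$$
is convex.

The value of $P_c$ is the ratio $y/u$ for the eigenvector $\xi_0$, computed at a level selected by an inertia test (Appendix G). It need not extend analytically to the disc.

Let $\mathcal R(\Omega)$ be the intersection of (8) with the disc
$$2\operatorname{Re}R>(\epsilon+2\operatorname{Re}P_c)|R|^2.\tag{9}$$
Its support function is $h(\Omega,\phi)=\sup\{\operatorname{Re}(e^{-j\phi}R):R\in\mathcal R(\Omega)\}$. Writing $D=X+YP_c$, we obtain the convex problem
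$$\text{OP5}:\begin{cases}\text{Find:}&X,Y\in\mathbb A\\ \text{Constraints:}&\operatorname{Re}D>0,\\&\operatorname{Re}(e^{-j\phi}Y)+\frac4\epsilon|\operatorname{Im}D|<h(\Omega,\phi)\operatorname{Re}D\quad\forall\,\Omega,\phi.\end{cases}$$

**Theorem 4.** Let $\eta\leq\eta_0$. The formula $K=Y/X$ maps the solutions of OP5 onto the set of all controllers that satisfy (3) strictly and achieve $\gamma$ with margin $\eta$.

Consequently, $\gamma$ exceeds the optimal value of OP2 if and only if, for all small $\eta>0$, Assumption 3 holds and the corresponding convex problem is feasible. That problem is OP4 for $\mathbb F=\mathbb S$, and OP5 for $\mathbb F=\mathbb K_\epsilon$.

## V. Examples

### A. Example 1: nonconvexity in the Youla parameter

Let $r=(w+u)/2$, $z=v-u$ and $y=v+w+u/2$. Then $P^\Delta_{uy}=(1+\Delta)/2$ is passive, and
$$T=\frac{2Q+\Delta}{2+Q\Delta}.$$
For $\epsilon=1$, each constant $Q\in[0,1]$ lies in $\mathbb K_\epsilon$, and $J(Q)=(2Q+1)^2/(Q+2)^2$. The values at $0,\frac12,1$ are $\frac14,\frac{16}{25},1$. Hence $J$ is not convex.

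The constants with $J_\infty<1$ form the lens $3(1-|Q|^2)>8|\operatorname{Im}Q|$. If the same family is described with $\Delta=4j/5$ as its nominal member, the Youla parameter becomes $Q/(1+2jQ/5)$. The midpoint of the images of the vertices $\pm1$ is the image of $-2j/5$, which lies outside the closed lens. So the sublevel sets of $J_\infty$ need not be convex either.

### B. Example 2: two ports

Theorems 3 and 4 imply that the strict sublevel sets of OP2 are connected. This fails for two ports, even with scalar $v,w,r,z$.

Let $F_0=\frac12-\frac34\zeta$, let $a>0$ be small, and take
$$\begin{bmatrix}r\\z\end{bmatrix}=\left(M_0+\frac{\zeta^2}8I\right)\begin{bmatrix}v\\w\end{bmatrix}+\zeta^2u,\qquad y=u+\frac12\begin{bmatrix}v\\w\end{bmatrix},\qquad M_0=a\begin{bmatrix}0&F_0\\1&0\end{bmatrix}.$$
Assumption 2 holds, since $\|P^\Delta_{uy}-I\|_\infty\leq4/7$. For $\epsilon=2$, (3) reads $\|Q-I/4\|_\infty\leq1/4$. The closed loop is $M=M_0+\zeta^2(I/8-Q/2)$, so $F=M_{vz}M_{wr}/a^2$ agrees with $F_0$ modulo $\zeta^2$.

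Fix either the $\mathbb H_2$ or the $\mathbb H_\infty$ norm. Averaging $\bar\Delta T$ over unimodular constants gives $\sup_\Delta\|T\|\geq a^2\|F\|$.

The interpolant of least norm is unique. It is $F^\star=F_0$ in $\mathbb H_2$, and $F^\star=(1-2\zeta)/(2-\zeta)$ in $\mathbb H_\infty$ by the Schwarz–Pick lemma. In both cases it has one zero, which lies in $|\zeta|<3/4$.

Take a level slightly above $a^2\|F^\star\|$. By normal families and Hurwitz's theorem, every feasible $F$ has exactly one zero in $|\zeta|<3/4$ and none on the boundary of that disc. Whether this zero belongs to $M_{vz}$ or to $M_{wr}$ is locally constant in $Q$.

Both possibilities occur. Put $d=\frac12e^{-3\zeta/2}$ and choose $M_{vr}=M_{wz}=0$, with
$$(M_{vz},M_{wr})=a(1,F^\star)\qquad\text{or}\qquad a(F^\star/d,\ d).$$
For small $a$, both choices are OSP and optimal. The sublevel set is therefore disconnected, in $\mathbb S$ and in $\mathbb K_\epsilon$.

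### C. Example 3: two uncertainty blocks

Let $\alpha=\sqrt3/2$ and $v_i=\delta_ir_i$ for $i=1,2$, with
$$r_1=\alpha u,\quad r_2=\alpha(u+v_1),\quad z=w+u+v_1+v_2,\quad y=z+u/4.$$
Put $a_i=1+\alpha\delta_i$, $p=a_1a_2$ and $Z=1/K+1/4$. Then $P^\Delta_{uy}=p+1/4$ and $T=Z/(Z+p)$. The port is passive, because
$$\operatorname{Re}p\geq\operatorname{Re}a_1-\alpha|a_1|\geq\tfrac12(|a_1|-\alpha)^2-\tfrac14.$$

Let $\psi(Z)=\sup|Z/(Z+p)|$ over constants $|\delta_i|\leq1$. Both worst-case norms are at least $\psi(Z(0))$, with equality for constant controllers.

We have $\psi(Z)\geq1/\alpha$ exactly when $-p/Z$ can lie in the disc $|a-1|\leq\alpha$. This disc contains the arc $\frac12e^{j\phi}$, $|\phi|\leq\pi/3$, and only the endpoints of the arc attain its extreme arguments $\pm\pi/3$. Hence $\psi\geq1/\alpha$ on the whole circle $|Z|=\frac12$. On the other hand, $\psi(3/8)<1/\alpha$ and $\psi(\infty)=1$.

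For $\epsilon=1/8$, the OSP constraint is $\operatorname{Re}Z\geq5/16$, with $Z=\infty$ allowed. The strict sublevel set at $1/\alpha$ is therefore disconnected.

Moreover, on the compact set $\{\operatorname{Re}Z\geq5/16,\ |Z|\leq\frac12\}$, one of the choices $p=\frac14e^{\pm2\pi j/3}$ gives $\psi>1$. A minimizer of $\psi$ on this set lies off the circle. It is thus a local minimizer that is not global, for both norms.

## VI. Some Extensions

For $\mathbb F=\mathbb S$, stability of the plant is inessential. One may apply the results to the Youla parametrization about any robustly stabilizing controller. In the same way, for a plant with several actuators, the results apply to any one row or column of $Q$, with the others held fixed.

If the plant has real coefficients, OP4 and OP5 are invariant under $F(\zeta)\mapsto\overline{F(\bar\zeta)}$. So is OP3 when $Q_k$ is real. Averaging a solution with its reflection then gives a controller with real coefficients, at no loss.

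## VII. Conclusions

With one actuator and one uncertainty block, robust $\mathbb H_\infty$ synthesis is exactly convex, and remains so under a passivity constraint. A second port or a second block can destroy this property.

For the worst-case $\mathbb H_2$ norm with passive feedback, we obtain the global optimum from a sequence of convex programs, together with matching convex lower bounds. We do not know whether a single convex program exists in this case. Nor do we know whether Theorem 1 holds when $\Delta$ has both several rows and several columns.

## Appendix

### A. Preliminaries for Section III

Identify $\Delta$ with a vector. Put $\chi=\det(I-M_{vr}\Delta)$ and $N=\chi T$. Both $\chi$ and the entries of $N$ are minors of
$$\begin{bmatrix}I-M_{vr}\Delta&M_{wr}\\-M_{vz}\Delta&M_{wz}\end{bmatrix}.$$
For fixed $\Delta$, the variable $Q$ enters this matrix through a rank-one term, with one factor fixed and the other linear in $Q$. The same holds for $\Delta$ when $Q$ is fixed. Hence $\chi$ and $N$ are separately affine.

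With $q=(1,Q)$ and $d=(1,\Delta)$, they extend to bilinear maps with coefficients in $\mathbb A$, and
$$T=N(q,d)/\chi(q,d).$$
This ratio is unchanged when $q$ or $d$ is rescaled.

**Lemma 3.** Let $Q\in\mathbb S$ and $\Delta_0\in\mathbb A$, with $\|\Delta_0\|_\infty<1$. At frequency $\Omega$, consider all $\varphi\in\mathbb D$ with $\varphi(0)=\Delta_0(e^{j\Omega})$. Let $U(\Omega)$ be the supremum, over these $\varphi$, of the $\theta$-average of $|T|^2$ at the perturbation value $\varphi(e^{j\theta})$. Then $\langle U\rangle\leq J(Q)$.

*Proof.* By shrinking toward the center and approximating, we may restrict to $\varphi=\Delta_0(e^{j\Omega})+p$ with $\|\varphi\|_\infty<1$. Here $p$ ranges over a countable set of polynomials with $p(0)=0$. Each $p$ is admissible on an open set of frequencies, where it gives a continuous average $U_p$.

Fix $a>0$. There are finitely many polynomials $p_i$, and disjoint compact sets $I_i$ on which they are admissible, such that
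$$\sum_i\langle\mathbf 1_{I_i}U_{p_i}\rangle>\langle U\rangle-a.$$
Choose continuous cutoffs $s_i(\Omega)\in[0,1]$, equal to one on $I_i$, with disjoint supports inside the admissible sets. For an integer $l$, define on the circle
$$\Delta_\theta=\Delta_0+\sum_is_i\,p_i(e^{j\theta}\zeta^l).$$
By convexity of the ball, these functions have norm less than one, uniformly in $\theta$ and $l$. The average of $|T|^2$ over $\Omega$ and $\theta$ is independent of $l$ and exceeds $\langle U\rangle-a$.

Both properties persist when the $s_i$ are replaced by sufficiently close trigonometric polynomials. Since $p_i(0)=0$, we then have $\Delta_\theta\in\mathbb D$ for large $l$. Thus $J(Q)>\langle U\rangle-a$. ∎

Now fix $Q\in\mathbb S$, and call $d=(1,\Delta)/\chi(q,(1,\Delta))$ the *lift* of $\Delta$. Write $d=(d_0,d')$ and $B[d]=|d_0|^2-|d'|^2$. At each frequency, the lifts of the ball form the set
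$$\mathcal E=\{d:\chi(q,d)=1,\ B[d]\geq0\}.$$
Since $\|M_{vr}\|_\infty<1$, the form $B$ is negative definite on $\ker\chi(q,\cdot)$. So $\mathcal E$ is a solid ellipsoid, on which $T=N(q,d)$ is linear. Lifting is projective, so it preserves line sections and their harmonic measures.

**Lemma 4.**

(a) Let $\sigma$ be a probability measure on $\mathcal E$ whose mean $m$ satisfies $B[m]>0$, and put $f=d-m$. There is a mixture $\nu$ as in Definition 1, centered at $m$, with
$$\mathbb E_\nu f=0,\qquad\mathbb E_\nu ff^H=\mathbb E_\sigma ff^H,\qquad\mathbb E_\nu ff^T=0.$$

(b) Let $\sigma_\Omega$ be a measurable family of such measures, with mean $m\in\mathbb A$. Then $m$ is the lift of some $\Delta_0\in\mathbb A$ with $\|\Delta_0\|_\infty<1$, and $\langle\mathbb E_\sigma|T|^2\rangle\leq J(Q)$.

*Proof.* (a) Write $\mathbb E_\sigma ff^H=\sum_kf_kf_k^H$, with nonzero $f_k\in\ker\chi(q,\cdot)$. We have
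$$0\leq\mathbb E_\sigma B[d]=B[m]+\sum_kB[f_k].$$
So the numbers $p_k=-B[f_k]/B[m]$ are positive, with sum at most one. Give weight $p_k$ to the harmonic measure of the disc $\mathcal E\cap\{m+sf_k:s\in\mathbb C\}$, and place the remaining weight at $m$.

Under the $k$th harmonic measure, $\mathbb Es=\mathbb Es^2=0$. Averaging the boundary equation $B[m+sf_k]=0$ gives $\mathbb E|s|^2=1/p_k$. The three identities follow.

(b) On the circle, $\chi(q,m)=1$ gives $|m_0-1|\leq|m'|<|m_0|$. Thus $\operatorname{Re}m_0>1/2$, so $m_0$ is a unit, and we take $\Delta_0=m'/m_0$. The function $|T|^2$ is a Hermitian form in $d$. By (a), $\mathbb E_\sigma|T|^2\leq U(\Omega)$ at each frequency, and Lemma 3 applies. ∎

### B. Proof of Proposition 1

Lemma 3 gives $G_\nu\leq J$.

Represent $K=Y/X$ by $q=(X+YP_{uy},Y)$, and let $d^0$ be any unit multiple of $(1,\Delta_0)$. By (4), $\chi(q,d^0)$ is a fixed unit times $X+YP^{\Delta_0}_{uy}$. The normalization $\chi(q,d^0)=1$ therefore makes $q$ an affine function of $Q^0$.

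At a fixed frequency, a line section through $\Delta_0$ has a homogeneous parametrization $d^0+\delta d^1$, $|\delta|\leq1$. Its harmonic measure is uniform on $|\delta|=1$. Each entry of $T$ has the form $(N_0+\delta N_1)/(1-a\delta)$, where $N_0$, $N_1$ and $a$ are affine in $Q^0$. For $|a|<1$, its mean square is
$$|N_0|^2+\frac{|N_1+aN_0|^2}{1-|a|^2}=\begin{bmatrix}N_0\\N_1\end{bmatrix}^H\begin{bmatrix}1&-\bar a\\-a&1\end{bmatrix}^{-1}\begin{bmatrix}N_0\\N_1\end{bmatrix}.$$
The function $(x,\Theta)\mapsto x^H\Theta^{-1}x$ is jointly convex for $\Theta\succ0$. The point mass contributes the convex term $|N_0|^2$. Hence $G_\nu$ is convex.

For $Q^0\in\mathbb A$, robust stability is equivalent to $|a|<1$ for every frequency and every line. Indeed, this says that $\chi$ never vanishes on the circle, and its winding number is then zero by homotopy to $\Delta_0$. So $\mathbb S$ is convex in $Q^0$.

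Finally, (3) is equivalent to $2\operatorname{Re}(X\bar Y)\geq\epsilon|Y|^2$, and thus to
$$2\operatorname{Re}Q^0\geq(\epsilon+2\operatorname{Re}P^{\Delta_0}_{uy})|Q^0|^2.$$
This constraint is convex by Assumption 2. ∎

### C. Proof of Theorem 1

Let $\mu$ be a finitely supported probability measure on $\{\Delta\in\mathbb A:\|\Delta\|_\infty<1\}$, and put $J_\mu=\mathbb E_\mu\|T\|_2^2$. By continuity, $J=\sup_\mu J_\mu$.

Constants below are independent of $\mu$ and $\tau$. They depend on $Q$ and $Q'$ only through bounds on their norms and on their stability margins $1-\|M_{vr}\|_\infty$. By (5), they are uniform when $\mathbb F=\mathbb K_\epsilon$.

*Step 1: a path for each $\mu$.* Lift $\mu$ using $Q$. Its mean $m$ is in $\mathbb A$, and $B[m]>0$. Apply Lemma 4(a) at each frequency, taking the $f_k$ to be the nonzero deviations of the atoms of $\mu$, multiplied by the square roots of their weights. This gives a centered model $\nu$ with
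$$G_\nu(Q)=J_\mu(Q).$$

Let $q'=(1,Q')$. The function $\chi(q',m)$ is a unit, uniformly bounded away from zero. Define
$$\dot q=\frac{q'}{\chi(q',m)}-q,\qquad q_\tau=q+\tau\dot q.$$
This is the segment from $Q$ to $Q'$ in the recentered Youla parameter. By Proposition 1, it represents controllers $Q^\mu_\tau\in\mathbb F$. With dots denoting derivatives at $\tau=0$, convexity gives
$$\dot G_\nu\leq G_\nu(Q')-J_\mu(Q).\tag{10}$$
For small $\tau_0$, the first two $\tau$-derivatives of $Q^\mu_\tau$ are uniformly bounded on $[0,\tau_0]$.

*Step 2: comparison of derivatives.* At a lift $d=m+f$,
$$\frac{\partial|T|^2}{\partial\tau}\bigg|_{\tau=0}=2\operatorname{Re}\operatorname{tr}\big[N(q,d)^HN(\dot q,d)\big]-2|T|^2\operatorname{Re}b,$$
where $b=\chi(\dot q,d)=\chi(\dot q,f)$. The first term is a Hermitian form in $d$, so it has the same mean under $\mu$ and $\nu$. Therefore
$$\dot J_\mu-\dot G_\nu=-2\big\langle(\mathbb E_\mu-\mathbb E_\nu)[\,|T|^2\operatorname{Re}b\,]\big\rangle.\tag{11}$$

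Let $C_1>0$ bound $|b|$ on $\mathcal E$. At each frequency define
$$\sigma=\frac12\left(1-\frac{\operatorname{Re}b}{2C_1}\right)\mu+\frac12\left(1+\frac{\operatorname{Re}b}{2C_1}\right)\nu.$$
This is a probability measure, because $b$ has mean zero under both $\mu$ and $\nu$.

By Lemma 4(a), $\mathbb E_\mu[f\bar b]=\mathbb E_\nu[f\bar b]$ and $\mathbb E_\nu[fb]=0$. So the mean of $\sigma$ is
$$m-\frac1{8C_1}\mathbb E_\mu[fb].$$
This function is in $\mathbb A$, since the atoms of $\mu$ are in $\mathbb A$ and their weights are constant. It lies in the interior of $\mathcal E$, since $\sigma\geq\mu/4$.

Lemma 4(b) and (11) now give
$$J(Q)\geq\langle\mathbb E_\sigma|T|^2\rangle=J_\mu(Q)+\frac{\dot J_\mu-\dot G_\nu}{8C_1}.$$
Combine this with (10) and $J_\mu\leq J$. For $\tau\leq1/(1+8C_1)$ we obtain
$$J_\mu(Q)+\tau\dot J_\mu\leq(1-\tau)J(Q)+\tau G_\nu(Q').\tag{12}$$

*Step 3: one controller for all $\mu$.* For a suitable $C_2$, all the $Q^\mu_\tau$ lie in the convex set
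$$\mathbb B=\{\tilde Q\in\mathbb F:\|\tilde Q-Q\|_\infty\leq C_2\tau\}.$$
Let $A_\mu$ be the first-order Taylor expansion of $J_\mu$ at $Q$. For small $\tau_0$, we have $|J_\mu-A_\mu|\leq C\tau^2$ on $\mathbb B$. By (12) and $G_\nu\leq J$,
$$\sup_\mu\inf_{\mathbb B}A_\mu\leq(1-\tau)J(Q)+\tau J(Q')+C\tau^2.\tag{13}$$

The function $A_\mu(\tilde Q)$ is affine in $\mu$. It is also affine and uniformly $\mathbb H_2$-Lipschitz in $\tilde Q$. The $\mathbb H_2$-closure of $\mathbb B$ is convex and weakly compact.

The minimax theorem [19] allows the infimum and supremum of a biaffine function on convex sets to be exchanged, when one set is compact and the function is continuous on that set. Exchange them in (13), and choose $Q_\tau\in\mathbb B$ within $\tau^2$ of the infimum. This proves (6). If $J(Q')<J(Q)$, then (6) gives $J(Q_\tau)<J(Q)$ for all small $\tau$, which completes (a).

*Step 4: duality.* Let $\mathbb F=\mathbb K_\epsilon$, and let $V$ be the right side of (7). Proposition 1 gives $V\leq J^\star$.

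The model $\nu$ in Step 1 does not depend on $Q'$, and the constants are uniform. For each $\mu$ we may therefore choose $Q'$ with $G_\nu(Q')\leq V+\tau$. Step 3 then yields
$$J^\star\leq(1-\tau)J(Q)+\tau V+C\tau^2.$$
Letting $J(Q)\to J^\star$ and then $\tau\to0$ gives $J^\star\leq V$. ∎

### D. Proof of Theorem 2

Put $e_k=J(Q_k)-J^\star$. Use the controller of Theorem 1(a) as a competitor in OP3, and let $J(Q')\to J^\star$. For all $\tau\leq\tau_0$,
$$e_{k+1}\leq(1-\tau)e_k+C\tau^2+k^{-2}.$$
For large $k$, the choice $\tau=2/k$ gives $e_{k+1}\leq(1-2/k)e_k+C'/k^2$.

Since $J$ is bounded on $\mathbb K_\epsilon$, we can choose $C''\geq C'$ so that $e_k\leq C''/k$ for the initial indices. Inductively, $e_{k+1}\leq C''(k-1)/k^2\leq C''/(k+1)$. ∎

### E. Proof of Lemma 1

We use two standard facts.

- For a nonsingular Hermitian form with $p$ positive eigenvalues, every nonnegative vector lies in a nonnegative subspace of dimension $p$.
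- A subspace misses $\Sigma$ if and only if some $\Pi_\lambda=\lambda_1\Pi_1+\lambda_2\Pi_2$, with $\lambda_i\geq0$, is negative definite on it. This follows by separating the closed positive quadrant from the joint numerical range, which is convex by the Toeplitz–Hausdorff theorem.

Let $H$ be a hyperplane that misses $\Sigma$. The form $\Pi_1$ is positive definite on $\{v=0\}$, and $\Pi_2$ is positive definite on $\{w=0\}$. So $\Pi_2$ is negative definite on $H\cap\{v=0\}$, and $\Pi_1$ is negative definite on $H\cap\{w=0\}$.

Counting dimensions, both forms are nonsingular. Their numbers of positive and negative eigenvalues are
$$\Pi_1:(n_w+1,\ n_v),\qquad\Pi_2:(n_v+1,\ n_w).\tag{14}$$
Thus $\Pi_2-\kappa\Pi_1$ has different inertias at $\kappa=0$ and at large $\kappa$. It has a null vector $\xi_0$ for some $\kappa>0$. The orthogonal complement $H_0$ of $\xi_0$ is the same hyperplane for both forms.

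Suppose $\Pi_1[\xi_0]\leq0$, so that also $\Pi_2[\xi_0]\leq0$. Then $H_0$ contains a $\Pi_1$-nonnegative subspace of dimension $n_w+1$, and a $\Pi_2$-nonnegative subspace of dimension $n_v+1$. In the negative case this follows from (14). In the isotropic case, extend $\xi_0$ to such subspaces and apply the Cauchy–Schwarz inequality.

Since $\dim H_0=n$, these subspaces share a two-dimensional subspace. That subspace meets $H$ nontrivially, a contradiction. Hence both forms are positive at every such null vector.

Two independent null vectors would likewise span a plane on which both forms are positive. For equal values of $\kappa$, every vector of that plane is a null vector. For distinct values, the two vectors are orthogonal for both forms. This proves uniqueness. By (14), $\kappa$ is locally bounded away from $0$ and $\infty$, so uniqueness implies continuity.

Finally, let $\Pi_\lambda$ be negative definite on a hyperplane. It then has $n$ negative eigenvalues. Since $\Pi_\lambda[\xi_0]>0$, and the $\Pi_\lambda$-orthogonal complement of $\xi_0$ is $H_0$, it is negative definite on $H_0$. Such a $\lambda$ exists and $e_u\in\Sigma$, so $e_u\notin H_0$. Thus $\ell$ is well defined, with $\ker\ell=H_0$. ∎

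### F. Proof of Theorem 3

Given a solution of OP4, evaluate its constraint at $e_u\in\Sigma$. This gives $\operatorname{Re}(X+YP_{uy})>0$, so $X+YP_{uy}$ is a unit and $Q\in\mathbb A$. The hyperplane (1) is $\ker c$, on which the constraint reads $\Pi_\lambda\prec0$. Hence it misses $\Sigma$.

Conversely, let $Q$ achieve $\gamma$ with margin $\eta$. Form $c$ from $(X,Y)=(1-QP_{uy},Q)$, so that $ce_u=1$. At each frequency, some $\Pi_\lambda$ is negative definite on $\ker c$. A partition of unity makes $\lambda$ continuous.

Normalize $\ell\xi_0=1$ and put $a=\Pi_\lambda[\xi_0]>0$. Then $\xi_0^H\Pi_\lambda=a\ell$. Since $\xi_0\in\Sigma$, we have $c\xi_0\neq0$, and we may define $t_0=a/(c\xi_0)$.

For any $\xi\neq0$, with $s=c\xi/(c\xi_0)$,
$$\Pi_\lambda[\xi]-2\operatorname{Re}\big(\overline{\ell\xi}\;t_0c\xi\big)=\Pi_\lambda[\xi-s\xi_0]-a|s|^2<0,$$
because $\xi-s\xi_0\in\ker c$. So $t_0c$ satisfies the LMI. Evaluation at $e_u$ shows that $\operatorname{Re}t_0>0$.

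It remains to make the factor analytic. Any continuous real function on the circle is a uniform limit of phases of units: approximate it by $\operatorname{Im}p$ with $p$ a polynomial, and take $e^p$.

Choose a unit $t$ whose phase is sufficiently close to that of $t_0$. By strictness and positive homogeneity, $(tX,\ tY,\ \lambda|t/t_0|)$ solves OP4. It represents the same controller. ∎

### G. Proof of Lemma 2

*Step 1: constants.* Suppose $\xi\neq0$, $w=0$ and $|v|\leq|r|$. By Assumptions 1 and 2, $u\neq0$ and $\operatorname{Re}(y/u)\geq0$. By compactness there is an $\eta_0>0$ such that, for all $\eta\leq\eta_0$ and $\xi\neq0$,
$$\Pi_1[\xi]\geq0,\ \ |w|\leq\eta_0|\xi|\quad\Longrightarrow\quad u\neq0,\ \ \operatorname{Re}(y/u)>-\epsilon/4.\tag{15}$$

For $g\geq\gamma$, let $\Pi_2^g$ denote $\Pi_2$ with level $g$. Choose $\Gamma>\gamma$ so that $\Pi_2^\Gamma[\xi]\geq0$ forces $|w|\leq\eta_0|\xi|$.

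Assumption 3 persists at all these levels. Lemma 1 thus gives $\kappa(g)$, $\xi_0(g)$, and the singular form
$$L^g=\Pi_2^g-\kappa(g)\Pi_1.$$
The form $\Pi_2^g-\kappa\Pi_1$ has $n_v+1$ positive eigenvalues for $0<\kappa<\kappa(g)$, and $n_v$ for $\kappa>\kappa(g)$. It is nonincreasing in $g$, so $\kappa(g)$ is nonincreasing.

*Step 2: a critical level.* The subspace $\mathcal N=\{u=y=0\}$ lies in every hyperplane (1), so it misses $\Sigma$. Its dimension is at least $n-1$. Say that a level $g$ has

- *type A* if $L^g\succeq0$ on an $n_v$-dimensional subspace of $\mathcal N$;
- *type B* if $L^g\preceq0$ on an $n_w$-dimensional subspace of $\mathcal N$.

Every level has at least one type, and each type is a closed condition on $(\Omega,g)$.

Call $g\in[\gamma,\Gamma]$ *critical* if it has type A or equals $\gamma$, and also has type B or equals $\Gamma$. A critical level exists, because the interval is connected.

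We claim that it is unique when $\dim\mathcal N=n-1$. Let $g$ have type B, with subspace $\mathcal S$, and let $g'>g$. For nonzero $\xi\in\mathcal S$ we have $\Pi_2^g[\xi]<0$, since otherwise $\xi\in\Sigma$. Hence $w\neq0$ and $\Pi_2^{g'}[\xi]<\Pi_2^g[\xi]$.

If $\Pi_1[\xi]\geq0$, this gives $L^{g'}[\xi]<0$ directly. If $\Pi_1[\xi]<0$, then $\kappa(g')\leq\kappa(g)$ gives $L^{g'}[\xi]<L^g[\xi]\leq0$. So $L^{g'}$ is negative definite on $\mathcal S$. By a dimension count, $g'$ cannot have type A, which proves the claim.

*Step 3: the function $P_c$.* Let $g$ be critical. Adjoining $\xi_0(g)\notin\mathcal N$ to the subspace defining a type gives a subspace $\mathcal T$ of one higher dimension. Since $L^g\xi_0(g)=0$, the form $L^g$ has the same sign on $\mathcal T$.

If $g=\Gamma$, then (15) applies to $\xi_0(g)$. Otherwise $g$ has type B, and the corresponding $\mathcal T$ contains a nonzero vector with $w=0$. At this vector $\kappa\Pi_1\geq\Pi_2^g>0$, so (15) applies to it. Its pair $(u,y)$ is a multiple of that of $\xi_0(g)$.

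In both cases, the ratio $P_c=y/u$ for $\xi_0(g)$ is finite, and $\operatorname{Re}P_c>-\epsilon/4$.

If $\dim\mathcal N=n$, then $y=P_{uy}u$ identically, so $P_c=P_{uy}$ for every critical level. Thus $P_c$ is always uniquely defined. Since the set of critical pairs $(\Omega,g)$ is compact, $P_c$ is continuous.

*Step 4: convexity.* Put $\tilde y=y-P_cu$, which vanishes on $\mathcal T$. Suppose $R=(1-\theta)R_1+\theta R_2$, with $0<\theta<1$, is not in (8). Then some $\xi\in\Sigma$ satisfies $u=-R\tilde y$. We have $\tilde y(\xi)\neq0$, since $\xi\notin\mathcal N$.

First let $g>\gamma$, so that $g$ has type A. Then $\dim\mathcal T=n_v+1$, and $\Pi_2\succeq\Pi_2^g\succeq\kappa\Pi_1$ on $\mathcal T$.

By (14), $\xi$ lies in a $\Pi_1$-nonnegative subspace of dimension $n_w+1$. This subspace meets $\mathcal T$ in some $\xi'\neq0$, which therefore lies in $\Sigma$. Since $\tilde y(\xi')=0$ and $\xi'\notin\mathcal N$, we may normalize $u(\xi')=1$.

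For $i=1,2$, put
$$s_i=(R-R_i)\tilde y(\xi),\qquad\xi_i=\xi+s_i\xi'.$$
Each $\xi_i$ is nonzero, satisfies $u=-R_i\tilde y$, and has $\Pi_1[\xi_i]\geq0$.

The function $s\mapsto\Pi_2[\xi+s\xi']$ is convex, because $\Pi_2[\xi']\geq0$. It is nonnegative at $0=(1-\theta)s_1+\theta s_2$. Hence one of the $\xi_i$ lies in $\Sigma$, and the corresponding $R_i$ is not in (8).

If $g=\gamma$, then $g$ has type B. Now $\dim\mathcal T=n_w+1$, and $\kappa\Pi_1\succeq\Pi_2$ on $\mathcal T$. The same argument applies with $\Pi_1$ and $\Pi_2$ interchanged. ∎

### H. Proof of Theorem 4

The set $\mathcal R(\Omega)$ is open and convex, and is contained in $|R|<4/\epsilon$.

Let $(X,Y)$ solve OP5, and put $R=Y/D$. Since $h\leq4/\epsilon$, the constraints give $|R|<4/\epsilon$. From the identity
$$R\operatorname{Re}D=Y-jR\operatorname{Im}D$$
we obtain $\operatorname{Re}(e^{-j\phi}R)<h(\Omega,\phi)$ for all $\phi$. By convexity, $R\in\mathcal R(\Omega)$.

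Both $R$ and $D$ have positive real part. So $Y=RD$ has winding number zero, and is a unit. Inequality (9) now reads $\operatorname{Re}(X/Y)>\epsilon/2$, and this extends to the disc. Thus $Q=1/(X/Y+P_{uy})$ lies in $\mathbb A$ and satisfies (3) strictly. Its hyperplane (1) is $u=-R(y-P_cu)$, which misses $\Sigma$.

Conversely, let $Q$ satisfy (3) strictly and achieve $\gamma$ with margin $\eta$. Then $\operatorname{Re}Q>0$, so $Z=1/Q-P_{uy}\in\mathbb A$. The continuous function $R=1/(Z+P_c)$ takes values in $\mathcal R(\Omega)$.

The set $\{(\Omega,R):R\in\mathcal R(\Omega)\}$ is open. Hence, for some $a>0$,
$$\operatorname{Re}(e^{-j\phi}R)\leq h(\Omega,\phi)-a\qquad\forall\,\Omega,\phi.$$

As in Appendix F, choose a unit $Y$ whose phase is close to that of $R$, and set $X=ZY$. Then $D=Y/R$, and we can arrange that $|\operatorname{Im}D|<(a\epsilon/8)\operatorname{Re}D$. It follows that
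$$\operatorname{Re}(e^{-j\phi}Y)+\tfrac4\epsilon|\operatorname{Im}D|\leq(h-a)\operatorname{Re}D+\tfrac8\epsilon|\operatorname{Im}D|<h\operatorname{Re}D.$$
So $(X,Y)$ solves OP5 and represents $Q$. ∎
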